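\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lema}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ser}{\mathfrak{S}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title{The Number of Exceptional Points \\ in a Given Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A compact Riemann surface is an exceptional point of moduli space if its automorphism group has triangular signature. The number of exceptional points of genus at most $g$ is known to have growth type $g^{\log g}$. We show that a single genus usually contains only about $g$ of them, and we give an asymptotic formula for their number, valid for almost all $g$. The formula extends to the equisymmetric strata of any fixed dimension. The proportion of genera with more than $\lambda g$ exceptional points is $\exp(-\Theta(\sqrt{\log\lambda}))$ for large $\lambda$. Finally, the proportion of exceptional points of genus $g$ which are symmetric has a limiting distribution, with no mass at $0$ or at $1$.
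\end{abstract}
{\it Key words.} exceptional point, quasiplatonic surface, symmetric surface, equisymmetric stratum.

\section{Introduction}

Let $\M_g$ be the moduli space of compact Riemann surfaces of genus $g\ge2$. A point of $\M_g$ is {\it exceptional}, and the surface is {\it quasiplatonic}, if its full group of conformal automorphisms acts with a triangular signature. These surfaces are the Galois covers of the sphere with three branch points. By Belyi's theorem \cite{Bel}, their quotients account for all curves defined over number fields. We write $E(g)$ for the number of exceptional points in $\M_g$.

The exceptional points are understood in certain parts of $\M_g$. Weaver \cite{We} found them in the hyperelliptic locus. Tyszkowska and Weaver \cite{TW}, whose paper is our starting point, treated the elliptic-hyperelliptic locus, where their number depends on the factorization of $g-1$ and can be zero or arbitrarily large. There are also classifications of large automorphism groups and of regular maps when $g-1$ is prime \cite{BJ,CST}. For the whole moduli space, Schlage-Puchta and Wolfart \cite{SW} (see also \cite{BS}) proved that
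\begin{equation}\label{E:SW}
Y^{c_1\log Y}<\sum_{g\le Y}E(g)<Y^{c_2\log Y}
\end{equation}
for large $Y$, where $c_1,c_2>0$. This leaves open the size of $E(g)$ in a typical genus.

We shall show (Theorem~\ref{T:formula}) that, for almost all $g$, the ratio $E(g)/g$ is asymptotic to an explicit series
\[
\frac13\prod_{p\mid 2g+1}\Big(1-\frac2p\Big)+\frac12\prod_{p\mid g+1}\Big(1-\frac2p\Big)+\cdots,
\]
whose terms are indexed by finite groups. The series may be cut off after any number of terms tending to infinity with $g$, however slowly. Moreover $E(g)/g$ has a limiting distribution on $(0,\infty)$. Thus $E(g)$ is normally of order $g$, and (\ref{E:SW}) is caused by a sparse set of genera. Theorem~\ref{T:tail} measures that set at every scale from $g$ to $g^{c\log g}$, and contains (\ref{E:SW}) as its extreme case.

The exceptional points are the $0$-dimensional members of the equisymmetric stratification of $\M_g$ \cite{Br}. We prove the formula for strata of any fixed dimension $d$, whose number is normally of order $g^{d+1}$. We also show that, for almost all $g$, the group attached to {\it every} such stratum has a cyclic normal subgroup whose index is at most a power of $\log g$ (Theorem~\ref{T:structure}).

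A surface is {\it symmetric} if it has an anticonformal involution, or equivalently if its curve can be defined over $\mathbb R$. The question of which exceptional points are symmetric is raised in \cite{TW}. In large genus all the hyperelliptic ones are symmetric, and at most four of the elliptic-hyperelliptic ones are. For regular hypermaps with a large alternating or symmetric group, reflexibility is rare \cite{CT}. In the whole of $\M_g$, for typical $g$, we find that symmetric and non-symmetric points both form a positive proportion (Theorem~\ref{T:symmetric}).

We do not classify the groups which act. Instead we attach to each action an integer, its {\it level}, which divides the order of the group. Integers with an unusual factorization are so rare that they occur as levels in few genera. For the other levels, the central quotient of the group is nearly cyclic, and the actions can be counted. That groups of almost every order have large cyclic normal subgroups was discovered by Bertram \cite{Ber}; see also \cite{EP,Po}. Lemma~\ref{L:moment} is a quantitative, weighted form of this principle. The classification of finite simple groups enters through a theorem of Lubotzky \cite{Lu} and through a bound on the number of simple groups.

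Section~\ref{S:marked} contains the preliminaries on actions and strata, and Section~\ref{S:typical} treats groups of typical order. In Section~\ref{S:level} we bound the number of actions of a given level, and in Section~\ref{S:full} we derive the asymptotic formula. The last two sections concern the genera with many exceptional points, and the symmetries.

Related work on infinite families of actions, and on the frequency of their genera, can be found in \cite{CK,La,RS}.

\section{Actions and marked groups}\label{S:marked}

We fix $d\ge0$ and put $r=d+3$. Implied constants may depend on $d$. We write $\tau(n)$ and $\omega(n)$ for the numbers of divisors and of prime divisors of $n$. The phrase {\it almost all $g$} refers to a set of natural density one. Limiting distributions refer to the uniform measure on the integers $2\le g\le Y$, as $Y\to\infty$.

The {\it topological type} of a conformal action in genus $g\ge 2$ is the conjugacy class of the corresponding finite subgroup of the mapping class group. If the signature is $(\gamma;m_1,\dots,m_s)$, the fixed locus in Teichm\"uller space is a connected complex manifold of dimension $3\gamma-3+s$. We call this the {\it dimension} of the action. For an action of dimension $d$ by a group of order $n$, the Riemann--Hurwitz relation gives
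\begin{equation}\label{E:order}
\frac{2(g-1)}{d+1}\le n\le 84(g-1).
\end{equation}
A type is {\it full} if it is the type of the full automorphism group of some surface. The surfaces whose full groups have a given type form an {\it equisymmetric stratum}, whose dimension is that of the action \cite{Br}. We write $N_d(g)$ for the number of strata of dimension $d$, so that $N_0(g)=E(g)$.

A type which is not full is the restriction, to a proper subgroup, of an action of the same dimension (compare \cite{Si72}). Indeed its fixed locus is a countable union of fixed loci of larger groups, and Baire's theorem applies.

Let $F=\langle x_1,\dots,x_r: x_1\cdots x_r\rangle$ be the fundamental group of the sphere with $r$ punctures. It is free of rank $d+2$. A {\it marked group} is a finite quotient $G=F/K$, and two marked groups are equal when their kernels are. Put
\[
a_i=[G:\langle x_i\rangle],\qquad \alpha(G)=a_1+\dots+a_r.
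\]
The {\it genus} $g$ of $G$ is that of the associated branched cover of the sphere:
\begin{equation}\label{E:RH}
2g-2=(d+1)|G|-\alpha(G).
\end{equation}
If $g\ge2$ then $|G|\le84(g-1)$.

The types of dimension $d$ with $\gamma=0$ correspond to the orbits of the mapping class group of the punctured sphere on those marked groups in which no $x_i$ is trivial. The pure mapping class group sends each $x_i$ to a conjugate of itself. We call its orbits {\it classes}. Thus the types are orbits of the symmetric group $S_r$ on classes. For $d=0$ a class is a single marked group, that is, a regular dessin.

Write $Z(G)$ for the centre and $G'$ for the commutator subgroup. The {\it level} of a marked group is
\[
\ell(G)=\lcm\big(\,[G:Z(G)]\cdot|G'\cap Z(G)|,\ a_1,\dots,a_r\big).
\]
It divides $|G|$. We call $G$ {\it primitive} if every prime divisor of $|G|$ divides $\ell(G)$; this includes the trivial group. A marked cyclic group $\Z_m$ is {\it totally ramified} if each $x_i$ generates it.

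\begin{lema}\label{L:split}
Every marked group is uniquely a product $G=G_1\times\Z_m$ of marked groups of coprime orders, with $G_1$ primitive and $\Z_m$ totally ramified. All such products occur, and $G$, $G_1$ have the same $a_i$ and the same level. Classes of $G$ correspond to pairs consisting of a class of $G_1$ and a marking of $\Z_m$. The number of totally ramified markings of $\Z_m$ is $m^{d+1}\beta(m)$, where
\[
\beta(m)=\prod_{p\mid m}\beta_p,\qquad \beta_p=\frac{(p-1)^{d+2}-(-1)^d}{p^{d+2}}.
\]
\end{lema}

\begin{proof}
Let $m$ be the largest divisor of $|G|$ prime to $\ell(G)$. The Sylow subgroups for the primes dividing $m$ are central. Their product is therefore a direct factor, with a unique complement $G_1$. In a product of groups of coprime orders, each of the numbers defining the level is the product of its values on the factors. As $a_i$ is prime to $m$, the factor of order $m$ is generated by $x_i$. The assertions about products follow. The assertion about classes holds because pure mapping classes act trivially on $F/F'$.

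A totally ramified marking is an $r$-tuple of units of $\Z_m$ with sum zero, up to a common unit factor. Modulo $p$ there are $((p-1)^r+(-1)^r(p-1))/p$ such tuples. Each has $p^{(k-1)(r-1)}$ lifts modulo $p^k$. Dividing by $\varphi(p^k)$ gives the formula.
\end{proof}

We call $G_1$ the {\it primitive factor} of $G$. Note that $1-r/p\le\beta_p\le1$, and that $\beta_p>0$ unless $p=2$ and $d$ is even. For $d=0$ we have $\beta_p=1-2/p$.

\section{Groups of typical order}\label{S:typical}

The {\it powerful part} of an integer $\ell$ is the product of the prime powers $p^v\,\|\,\ell$ with $v\ge2$. Let $H$ be a group whose order divides $\ell$. Call a prime $q$ {\it quiet} if $q\,\|\,\ell$ and the Sylow $q$-subgroup of $H$ (which may be trivial) is normal. Divide $\ell$ by the product of the quiet primes, and let $\kappa(\ell)$ be the largest value of this quotient as $H$ varies. Then:
\begin{itemize}
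\item the powerful part of $\ell$ is at most $\kappa(\ell)$;
\item every group of order dividing $\ell$ has a cyclic normal Hall subgroup of squarefree order and of index at most $\kappa(\ell)$.
\end{itemize}

\begin{lema}\label{L:moment}
For every positive integer $k$ there is a constant $C_k$ such that, for $Y\ge3$,
\[
\sum_{\ell\le Y}\frac{\tau(\ell)^k\kappa(\ell)^{1/12}}{\ell}\ll_k(\log Y)^{C_k}.
\]
\end{lema}

\begin{proof}
Constants in this proof may depend on $k$. Put $w(\ell)=\tau(\ell)^k/\ell$. Since $w(uv)\le w(u)w(v)$, we have
\begin{equation}\label{E:multiples}
\sum_{\ell\le Y,\ u\mid\ell}w(\ell)\ll w(u)(\log Y)^{2^k}.
\end{equation}

A {\it configuration} consists of a finite multiset $\{V_i\}$ of non-cyclic, characteristically simple finite groups, together with a squarefree divisor $u$ of $\prod|\Aut V_i|$. Its {\it size} is $bu$, where $b=\prod|V_i|$. Let $\kappa_1(\ell)$ be the largest size which divides $\ell$. Taking the $V_i$ elementary abelian shows that $\kappa_1(\ell)$ is at least the powerful part of $\ell$. Let $\kappa_2(\ell)$ be the product of the primes $q\mid\ell$ which divide $p-1$ for some prime $p\mid\ell$.

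Suppose that $|H|$ divides $\ell$, and that $q\,\|\,\ell$ is not quiet. An element of order $q$ then lies outside the Fitting subgroup of $H$. That subgroup is the intersection of the centralizers of the factors of a chief series \cite[III.4]{Hu}. So $q$ divides $|\Aut V|$ for one of these factors $V$. If $V$ is cyclic, then $q\mid\kappa_2(\ell)$. Now form a configuration from the non-cyclic factors, taking for $u$ the product of those remaining non-quiet primes $q\,\|\,\ell$ which do not divide $b$. Its size divides $\ell$. It follows that
\[
\kappa\le\kappa_1^2\kappa_2,\qquad\hbox{and so}\qquad \kappa^{1/12}\le\kappa_1^{1/4}+\kappa_2^{1/4}.
\]
We treat the two terms separately.

Since $|\Aut V|\le|V|^{\log_2|V|}$, the integer $\prod|\Aut V_i|$ has at most $(\log_2b)^2$ prime divisors $q$. For a fixed multiset we therefore have
\[
\sum_u w(u)u^{1/4}=\prod_q(1+2^kq^{-3/4})\le\exp(O(\sqrt{\log b})).
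\]
Hence the sum of $w(bu)(bu)^{1/4}$ over all configurations is
\[
\ll\sum_{\{V_i\}}b^{-2/3}=\prod_V(1-|V|^{-2/3})^{-1}.
\]
By the classification of finite simple groups, there are $O(\sqrt x)$ non-cyclic characteristically simple groups of order at most $x$. The product therefore converges, and (\ref{E:multiples}) gives the required bound for $\kappa_1$.

For each prime $q\mid\kappa_2(\ell)$ choose a prime $p(q)\mid\ell$ with $q\mid p(q)-1$. The graph with edges $\{q,p(q)\}$ is a forest, because each vertex has at most one larger neighbour. Colour it properly with two colours. The primes $q\mid\kappa_2(\ell)$ of one colour have product at least $\kappa_2(\ell)^{1/2}$, and their partners $p(q)$ have the other colour. Grouping these $q$ according to their partners, we obtain a divisor $\prod_p pv_p$ of $\ell$ with
\[
v_p\mid p-1,\qquad \prod_p v_p^{1/2}\ge\kappa_2(\ell)^{1/4}.
\]
By (\ref{E:multiples}),
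\[
\sum_{\ell\le Y}w(\ell)\kappa_2(\ell)^{1/4}\ll(\log Y)^{2^k}\prod_{p\le Y}\Big(1+\frac{2^k}{p}\sum_{v\mid p-1}\frac{\tau(v)^k}{v^{1/2}}\Big).
\]
The Brun--Titchmarsh inequality shows that the sum of $1/p$ over $p\le Y$, $p\equiv1\pmod v$, is $O(\log\log(3Y)/\varphi(v))$. Since $\sum_v\tau(v)^kv^{-1/2}/\varphi(v)$ converges, the last product is $\ll(\log Y)^{O(1)}$.
\end{proof}

Put
\[
\theta(\ell)=2\tau(\ell)\kappa(\ell),\qquad L(\ell)=\exp(\log^2\theta(\ell)),\qquad D=12(C_{r+1}+2).
\]
For $y\ge2$, call $\ell$ {\it $y$-good} if $\theta(\ell)\le y(\log3\ell)^D$, and {\it $y$-bad} otherwise. For any constant $A$ and every $y$-good $\ell$,
\begin{equation}\label{E:good}
L(\ell)^A\ll_A \ell^{1/2}\exp(2A\log^2y).
\end{equation}
Let $\mathcal E(Y,y)$ be the set of $g\in[2,Y]$ for which there is a marked group of genus $g$ with $y$-bad level, or an action of dimension $d$ in genus $g$ by a group of $y$-bad order.

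\begin{lema}\label{L:discard}
$|\mathcal E(Y,y)|\ll Yy^{-1/12}$.
\end{lema}

\begin{proof}
Applying Lemma~\ref{L:moment} with $k=r+1$ to the ranges $2^{j-1}\le\ell<2^j$ gives
\[
\sum_{\ell\ y\text{-bad}}\frac{\tau(\ell)^r}{\ell}\ll y^{-1/12}\sum_{j\ge1}j^{C_{r+1}-D/12}\ll y^{-1/12}.
\]
By (\ref{E:RH}), the genus of a marked group of level $\ell$ is determined by its order, a multiple of $\ell$, and by $r$ divisors of $\ell$. So at most $84Y\tau(\ell)^r/\ell$ genera in $[2,Y]$ arise from the level $\ell$. Similarly, a group order $n\le84Y$ is compatible with $O(\tau(n)^r)=O(Y\tau(n)^r/n)$ signatures of dimension $d$, and each of these determines the genus. Now sum over the bad $\ell$ and $n$.
\end{proof}

\begin{thm}\label{T:structure}
For almost all $g$, every group with an action of dimension $d$ in genus $g$ has a cyclic normal subgroup of index at most $(\log g)^{D+2}$.
\end{thm}

\begin{proof}
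Take $y=\log Y$. All but $o(Y)$ of the genera $g\le Y$ exceed $\sqrt Y$ and lie outside $\mathcal E(Y,y)$. For these the order $n$ of the group satisfies $\kappa(n)\ll(\log g)^{D+1}$.
\end{proof}

\section{Marked groups of given level}\label{S:level}

We use the theorem of Lubotzky \cite{Lu} that a free group of fixed finite rank has at most $\exp(O(\log^2x))$ normal subgroups of index at most $x$, for $x\ge2$. In the next two lemmas we write $\theta$ and $L$ for $\theta(\ell)$ and $L(\ell)$.

\begin{lema}\label{L:quotients}
Let $\Phi$ be a free group of rank $\rho$, where $2\le\rho\le d+2$, and let $h\mid\ell$.

(a) $\Phi$ has at most $h^{\rho-1}L^{O(1)}$ normal subgroups of index $h$.

(b) At most $h^{\rho-2}L^{O(1)}$ of them have a quotient isomorphic to $G/Z(G)$ for some finite group $G$.
\end{lema}

\begin{proof}
A quotient $H$ of order $h$ has a cyclic normal Hall subgroup $C$ of squarefree order $c$ and index at most $\theta$. By the Schur--Zassenhaus theorem, $H=C\rtimes H_0$. By Lubotzky's theorem there are $L^{O(1)}$ choices for $H_0=H/C$ as a quotient of $\Phi$, and each determines $c$. The action on $C$ is given by a homomorphism $H_0\to\mathbb F_p^*$ for each $p\mid c$. So there are at most $|H_0|^{\omega(\ell)}\le\theta^{\log_2\theta}$ actions.

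Fix these data. At most $c^\rho$ epimorphisms $\Phi\to H$ lift the given map $\Phi\to H_0$. The automorphisms of $H$ which induce the identity on $H/C$ permute these epimorphisms freely and preserve their kernels. Among those automorphisms are the $\varphi(c)\ge c/\theta$ power maps of $C$, extended by the identity on $H_0$. This proves (a).

For (b), we claim that $C\cap Z(H)=1$. Otherwise $H=G/Z(G)$ has a central Sylow subgroup $P$ of prime order $p$. Let $u\in G$ lift a generator of $P$. The map $v\mapsto[v,u]$ is a homomorphism $G\to Z(G)$, and its values have order dividing $p$. It factors through $H/P$, whose order is prime to $p$. So it is trivial and $u\in Z(G)$, a contradiction.

Composing the power maps with conjugations by elements of $C$ therefore gives $c\varphi(c)$ distinct automorphisms. This proves (b).
\end{proof}

\begin{lema}\label{L:level}
There are at most $Y^{d+2}\ell^{-2}L^{O(1)}$ marked groups of level $\ell$ and order at most $Y$.
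\end{lema}

\begin{proof}
Let $G=F/K$ have level $\ell$, and write $Z(G)=N/K$, $H=F/N$, $h=|H|$. There are at most $\theta$ values of $h$. For each of them there are at most $h^dL^{O(1)}$ choices of $N$, by Lemma~\ref{L:quotients}(b). Fix $N$. Then $K$ is determined by its image $\Lambda$ in the abelian group $A=N/[N,F]$, and $[A:\Lambda]\le Y/h$.

We use standard properties of the Schur multiplier \cite[V.23--25]{Hu}. The torsion subgroup of $A$ is $M=(N\cap F')/[N,F]$, the multiplier of $H$, and the primes dividing $|M|$ divide $h$. The quotient $A/M$ is a subgroup of $F/F'\cong\Z^{d+2}$ whose index divides $h$.

We first count the possibilities for $\Lambda\cap M$. Its index in $M$ is $e=|G'\cap Z(G)|$. Since $he\mid\ell$ and every prime divisor of $e$ divides $h$, the integer $e$ divides the powerful part of $\ell$. Thus $e\le\theta$. Write $H=C\rtimes H_0$ as in the last proof, with $H_0=F/N_0$. The Sylow subgroups of $C$ are cyclic and $|C|$ is prime to $|H_0|$, so $M$ is isomorphic to the multiplier of $H_0$. Hence $N_0/[N_0,F]\cong\Z^{d+2}\oplus M$. Distinct subgroups of index at most $\theta$ in $M$ therefore yield distinct normal subgroups of index at most $\theta^2$ in $F$. By Lubotzky's theorem there are $L^{O(1)}$ possibilities for $\Lambda\cap M$.

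Next let $t$ be the product of the primes $p\,\|\,\ell$ which do not divide $h$. Then $\ell\le ht\theta$. A prime $p\mid t$ does not divide $he$, so it divides some $a_i$. It then divides the index of $\langle x_i^h\rangle$ in $Z(G)=A/\Lambda$. Consequently $\Lambda$ lies in a subgroup of index $p$ of $A$ which contains the image of $x_i^h$. That image is non-zero in $A/pA\cong F/F'F^p$, so there are at most $2p^d$ such subgroups for each $i$. Intersecting over $p\mid t$, we see that $\Lambda$ lies in one of at most $(2r)^{\omega(\ell)}t^d\le t^dL^{O(1)}$ subgroups $A_0$ of index $t$. Each of these contains $M$.

Finally fix $A_0$ and $\Lambda\cap M$. The image of $\Lambda$ in $A_0/M\cong\Z^{d+2}$ has index at most $Y/(ht)$, and there are $O((Y/ht)^{d+2})$ such sublattices. Each is the image of at most $e^{d+2}$ subgroups $\Lambda$. The total for a given $h$ is at most
\[
h^dt^d\Big(\frac{Y}{ht}\Big)^{d+2}L^{O(1)}\le Y^{d+2}\ell^{-2}L^{O(1)}.\qedhere
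\]
\end{proof}

In genus $g$, let $R_B(g)$ be the number of marked groups of level greater than $B$, and $Q_B(g)$ the number whose primitive factor has order greater than $B$. Let $R^+(g)$ be the number of types of dimension $d$ with $\gamma\ge1$.

\begin{lema}\label{L:mean}
There is a constant $A_1>0$ such that, for $B\ge0$ and $y\ge2$,
\[
\sum R_B(g)\ll \frac{Y^{d+2}e^{A_1\log^2y}}{(B+1)^{1/2}},\qquad
\sum R^+(g)\ll Y^{d+3/2}e^{A_1\log^2y},
\]
where the sums run over the $g\in[2,Y]$ outside $\mathcal E(Y,y)$.
\end{lema}

\begin{proof}
For the first bound, sum Lemma~\ref{L:level} over the $y$-good $\ell>B$, with $84Y$ in place of $Y$, and use (\ref{E:good}).

Suppose that $\gamma\ge1$. If $s\ge1$, the fundamental group of the punctured quotient surface is free of rank $2\gamma+s-1=d+2-\gamma$. If $s=0$, then $\gamma\ge2$ and this group has $2\gamma\le d+1$ generators. In either case, once $\gamma$ is given, the type is determined by a normal subgroup in a fixed free group of rank between $2$ and $d+1$. By Lemma~\ref{L:quotients}(a) there are at most $n^dL(n)^{O(1)}$ types of order $n$. Summing over the $y$-good $n\le84Y$ gives the second bound.
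\end{proof}

Call a family of functions $f_B(g)$ {\it negligible} if, for every $\varepsilon>0$, the upper density of $\{g:|f_B(g)|>\varepsilon g^{d+1}\}$ tends to $0$ as $B\to\infty$. A finite sum of negligible families is negligible.

\begin{coro}\label{C:negligible}
$R_B$, $R^+$ and $Q_B$ are negligible.
\end{coro}

\begin{proof}
By Lemmas~\ref{L:discard} and \ref{L:mean}, the proportion of $g\in(Y/2,Y]$ with $R_B(g)>\varepsilon g^{d+1}$ is
\[
\ll y^{-1/12}+\varepsilon^{-1}e^{A_1\log^2y}(B+1)^{-1/2}.
\]
Let $B\to\infty$ and then $y\to\infty$. The argument for $R^+$ is the same, with $Y^{-1/2}$ in place of $(B+1)^{-1/2}$.

Now fix $B'$. Suppose a marked group is counted by $Q_B$ but not by $R_{B'}$. Then all $a_i\le B'$, and its order is a multiple of an integer $n_1>B$ with no prime factor above $B'$. By (\ref{E:RH}), the genera of such groups have upper density at most $84(B')^r\sum1/n_1$, the sum being over all such $n_1$. This is the tail of a convergent series. Let $B\to\infty$ and then $B'\to\infty$.
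\end{proof}

\section{Full actions: the asymptotic formula}\label{S:full}

Two more lemmas are needed to pass from classes to strata.

\begin{lema}\label{L:nonfull}
The number of types of dimension $d$ with $\gamma=0$ which are not full is negligible.
\end{lema}

\begin{proof}
Such an action of $G$ extends to an action of dimension $d$ of a larger group $\widetilde G$. By (\ref{E:order}) the index is at most $42(d+1)$. Since $\widetilde G$ is generated by $d+2$ elements, each of its types yields $O(1)$ types of $G$.

The types of $\widetilde G$ with quotient of positive genus are counted by $R^+$. For the others, with periods $m_1,\dots,m_r$, we have
\[
d+1-\sum\frac1{m_i}=\frac{2g-2}{|\widetilde G|}\le\frac{g-1}{|G|}\le\frac{d+1}{2}.
\]
So some $m_i\le2(d+3)/(d+1)\le6$, and the level of $\widetilde G$ is at least $|\widetilde G|/6$. For fixed $B$ and large $g$, these types are counted by $R_B(g)$.
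\end{proof}

Call $G=G_1\times\Z_m$ {\it balanced} if the marking of $\Z_m$ is fixed by a non-trivial element of $S_r$. A class which is not balanced has trivial stabilizer in $S_r$.

\begin{lema}\label{L:balanced}
There are $O_B(g^{d+1/2})$ balanced marked groups of genus $g$ with $|G_1|\le B$.
\end{lema}

\begin{proof}
There are finitely many $G_1$, and each determines $m=O(g)$. Suppose the marking $(\xi_1,\dots,\xi_r)$ is fixed by $\pi\ne1$. Then $\xi_{\pi(i)}=u\xi_i$ for all $i$, where $u$ is a unit with $u^{r!}=1$. There are at most $2(r!)^{\omega(m)}\ll m^{1/2}$ such $u$. Choose $i$ with $\pi(i)\neq i$ and normalize $\xi_i=1$. Then $\xi_{\pi(i)}=u$, and the other $d+1$ coordinates have a prescribed sum. This leaves at most $m^d$ choices.
\end{proof}

For a primitive marked group $G_1$ of order $n_1$, put
\begin{equation}\label{E:term}
m=\frac{2g-2+\alpha(G_1)}{(d+1)n_1},\qquad
\Psi(G_1,g)=\Big(\frac{2}{(d+1)n_1}\Big)^{d+1}\beta(m)
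\end{equation}
if $m$ is an integer prime to $n_1$, and put $\Psi(G_1,g)=0$ otherwise. Define
\[
\Ser_d(g,B)=\frac1{r!}\sum_{|G_1|\le B}\Psi(G_1,g),
\]
the sum being over the classes of primitive marked groups. For $d=0$, the trivial group and the three markings of $\Z_2$ give the two terms displayed in the Introduction.

\begin{thm}\label{T:formula}
Let $d\ge0$, and let $B(g)$ be any function tending to infinity. Then, for almost all $g$,
\[
N_d(g)=(1+o(1))\,\Ser_d(g,B(g))\,g^{d+1}.
\]
Moreover $N_d(g)/g^{d+1}$ has a limiting distribution, which is a probability measure on the open interval $(0,\infty)$.
\end{thm}

\begin{proof}
{\it Truncation.} Fix $B$. By Lemma~\ref{L:split} and (\ref{E:RH}), the number of classes of genus $g$ with $|G_1|\le B$ is
\[
\sum m^{d+1}\beta(m)=r!\,\Ser_d(g,B)g^{d+1}+O_B(g^d).
\]
For large $g$ all of these have $m>1$, so no $x_i$ is trivial. By Lemma~\ref{L:balanced}, they give $\Ser_d(g,B)g^{d+1}+O_B(g^{d+1/2})$ types. There are at most $Q_B(g)+R^+(g)$ other types of dimension $d$. Corollary~\ref{C:negligible} and Lemma~\ref{L:nonfull} now show that
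\begin{equation}\label{E:approx}
N_d(g)-\Ser_d(g,B)g^{d+1}\quad\hbox{is negligible.}
\end{equation}
Also $(g-1)^{d+1}\Psi(G_1,g)\le m^{d+1}\beta(m)$ for each non-zero term. So for $B'\ge B$,
\begin{equation}\label{E:cauchy}
0\le\Ser_d(g,B')-\Ser_d(g,B)\le Q_B(g)/(g-1)^{d+1}.
\end{equation}

{\it The limiting distribution.} Give $\widehat\Z$, the product of the rings of $p$-adic integers, its Haar probability measure. Formula (\ref{E:term}) makes sense with $z\in\widehat\Z$ in place of $g$: we require $m$ to lie in $\widehat\Z$ and to be divisible by no prime factor of $n_1$.

Restricting the product $\beta(m)$ to $p\le P$ turns $\Psi(G_1,\cdot)$ into a periodic function. The change is $O(\sum_{p>P,\,p\mid m}1/p)$, whose mean is $O(1/P)$, both on $\widehat\Z$ and asymptotically on the integers. Hence any finitely many of the functions $\Psi(G_1,g)$ have a joint limiting distribution, equal to their joint distribution on $\widehat\Z$.

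By (\ref{E:cauchy}) and Corollary~\ref{C:negligible}, the increasing sequence $\Ser_d(z,B)$ is Cauchy in measure. Its limit $\Ser_d(z)$ is therefore finite almost everywhere. By (\ref{E:approx}), $N_d(g)/g^{d+1}$ converges in distribution to $\Ser_d(z)$.

{\it Positivity.} For almost every $z$, every element $w=2z+j$ with $j\in\Z$ has the following properties:
\begin{enumerate}
\item[(i)] $v_p(w)$ is finite for all $p$;
\item[(ii)] $\sum_{p\mid w}1/p$ converges;
\item[(iii)] every reduced residue class contains infinitely many primes dividing $w$.
\end{enumerate}
Here (ii) holds because the sum has finite mean, and (iii) follows from Dirichlet's theorem and the Borel--Cantelli lemma. By (ii), any $m$ arising in (\ref{E:term}) has $\beta(m)>0$, unless both $m$ and $d$ are even.

Take $w=2z+d$ and $k_1=\prod_{p\mid d+1}p^{v_p(w)}$. By (iii) there is an odd prime $q\mid w$ with $q\equiv-w/k_1\pmod{d+1}$. Put $k=k_1q$. Then $k$ is odd, since $w$ is odd when $d+1$ is even. Also $w/k\equiv-1\pmod{d+1}$, so $n=(w+k)/(d+1)$ lies in $k\widehat\Z$. Let $n_1=\prod_{p\mid k}p^{v_p(n)}$, which is finite by (i).

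Mark $G_1=\Z_{n_1}$ by sending $x_1$ to $k$, and $x_2,\dots,x_r$ to units with sum $-k$. This is possible because $n_1$ is odd and $r-1\ge2$. Then $G_1$ is primitive of level $k$, and $2z-2+\alpha(G_1)=w+k$. The element $m=n/n_1$ is prime to $n_1$, and it is odd if $d$ is even. Thus $\Psi(G_1,z)>0$, and $\Ser_d(z)>0$ almost everywhere.

Finally, (\ref{E:approx}) and (\ref{E:cauchy}) show that $N_d(g)/g^{d+1}-\Ser_d(g,B(g))$ tends to $0$ in density. The limiting distribution has no mass at $0$, so the quotient of these two functions tends to $1$ in density. It therefore tends to $1$ along a set of density one.
\end{proof}

In particular, if $\psi(g)\to\infty$, then $g/\psi(g)\le E(g)\le g\psi(g)$ for almost all $g$.

\section{Genera with many exceptional points}\label{S:tail}

From now on $d=0$. A marked group of genus $g\ge2$ determines an exceptional point. Conversely, each exceptional point comes from $O(1)$ marked groups. Indeed, by (\ref{E:order}) these correspond to subgroups of index at most $42$ in its automorphism group, which has two generators, together with an ordering of the three branch points.

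\begin{thm}\label{T:tail}
There are constants $c,C>0$ such that, for all large $Y$ and all $\lambda$ with $2\le\lambda\le Y^{c\log Y}$,
\[
Ye^{-C\sqrt{\log\lambda}}\ \ll\ \#\{g\le Y:E(g)>\lambda g\}\ \ll\ Ye^{-c\sqrt{\log\lambda}}.
\]
The upper bound holds for every $\lambda\ge2$.
\end{thm}

\begin{proof}
We have $E(g)\le R_0(g)$. By Lemmas~\ref{L:discard} and \ref{L:mean}, the number of $g\in(Y/2,Y]$ with $E(g)>\lambda g$ is
\[
\ll Y\big(y^{-1/12}+\lambda^{-1}e^{A_1\log^2y}\big).
\]
For the upper bound we may assume that $\lambda$ is large. Choose $y$ with $A_1\log^2y=\frac12\log\lambda$, and sum over dyadic ranges.

For the lower bound we use $2$-groups as primitive factors. The construction of many such groups goes back to Mann \cite{Ma}, and we follow the version in \cite{BS}. Let $j\ge4$ be a power of $2$, and let $N$ be the kernel of an epimorphism $F\to\Z_j$. It is free of rank $j+1$. The subgroup $N_1=N^2[N,N]$ has index $j2^{j+1}$ in $F$. The $\mathbb F_2$-space $N_1/N_1^2[N_1,N]$ has dimension $(j+1)(j+2)/2$, and it is a module for the $2$-group $F/N$ of order $j$. By Nakayama's lemma its space of coinvariants, $N_1/N_1^2[N_1,F]$, has dimension greater than $j/2$. The subspaces of codimension $j/4$ give at least $2^{j^2/16}$ marked groups of order
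\[
n_1=j2^{j+1+j/4}\le2^{2j}.
\]
They are non-cyclic $2$-groups, so they are primitive. The $a_i$ are powers of $2$, so at least $2^{j^2/16}(2j+1)^{-3}$ of these groups have the same value $\alpha\le3n_1$.

For odd $m\ge5$ define $g$ by $2g-2=n_1m-\alpha$. Then $2\le g\le n_1m$, and Lemma~\ref{L:split} gives
\[
E(g)/g\gg2^{j^2/16-2j}(2j+1)^{-3}\beta(m).
\]
On odd integers, $-\log\beta(m)\ll\sum_{p\mid m}1/p$ has bounded mean. So if $Y/n_1\ge5$, then $\beta(m)\gg1$ for $\gg Y/n_1$ odd integers $m\in[5,Y/n_1]$. These give distinct genera $g\le Y$.

Let $j$ be the least power of $2$ exceeding $A_2\sqrt{\log\lambda}$, where $A_2$ is a large constant. Then $E(g)>\lambda g$ for all these genera, and $n_1\le e^{C\sqrt{\log\lambda}}$ for a constant $C$. The condition $Y/n_1\ge5$ holds throughout the stated range if $c$ is small enough.
\end{proof}

Taking $\log\lambda$ to be a small or a large multiple of $\log^2Y$ recovers the two inequalities in (\ref{E:SW}). Keeping $\lambda$ fixed as $Y\to\infty$ shows that the limiting distribution of $E(g)/g$ has no finite moment of positive order.

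\section{Symmetric exceptional points}\label{S:symmetric}

Place the three branch points at $0,1,\infty$, with a base point in $(0,1)$. Complex conjugation induces the automorphism $\iota$ of $F$ which inverts $x_1$ and $x_2$. Call $G=F/K$ {\it reflexible} if $\iota(K)=K$. This property is invariant under $S_3$, which acts by real M\"obius transformations. Abelian marked groups are reflexible, so $G_1\times\Z_m$ is reflexible exactly when $G_1$ is. The first assertion below is a form of Singerman's criterion \cite{Si74}. The second is in the spirit of Gromadzki's formula \cite{Gr} for the number of {\it ovals}, the fixed curves of a symmetry.

\begin{lema}\label{L:symmetry}
Suppose that $G=G_1\times\Z_m$ is not balanced, and is the full automorphism group of the associated surface $X$. Then $X$ is symmetric if and only if $G_1$ is reflexible. Every symmetry of $X$ has at most $3|G_1|$ ovals.
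\end{lema}

\begin{proof}
If $\iota(K)=K$, complex conjugation has a lift to $X$ fixing a point above the base point. Its square is a covering transformation fixing an unramified point, so the lift is an involution.

Conversely, a symmetry $\sigma$ normalizes $G$. On $X/G$ it induces complex conjugation followed by a M\"obius transformation permuting $0,1,\infty$. Hence $\pi\iota(K)=K$, where $\pi\in S_3$ is this permutation. Since $\iota$ fixes the marking of $\Z_m$ and $G$ is not balanced, we have $\pi=1$. So $G$ is reflexible.

It also follows that $\sigma$ inverts $\Z_m$. As $m$ is odd, the centralizer of $\sigma$ in $G$ lies in $G_1$. The fixed set of $\sigma$ is a union of lifts of the three arcs into which $0,1,\infty$ divide the real circle. If $u\in G$ carries one such lift to another, then $u\sigma u^{-1}\sigma$ is conformal and fixes an arc pointwise. Thus $u$ centralizes $\sigma$. The fixed set therefore contains at most $|G_1|$ lifts of each arc.
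\end{proof}

\begin{thm}\label{T:symmetric}
Let $E^s(g)$ be the number of symmetric exceptional points in $\M_g$. Then $E^s(g)/E(g)$ has a limiting distribution, which is a probability measure on the open interval $(0,1)$. In particular, for every $\varepsilon>0$ there is a $\delta>0$ such that
\[
\delta<E^s(g)/E(g)<1-\delta
\]
outside a set of genera of upper density less than $\varepsilon$.
\end{thm}

\begin{proof}
Let $\Ser^s$ be the part of the series $\Ser_0$ coming from reflexible $G_1$. By Lemma~\ref{L:symmetry}, the proof of (\ref{E:approx}) shows that $E^s(g)-\Ser^s(g,B)g$ is negligible. As in Theorem~\ref{T:formula}, the pair $(E^s(g)/g,E(g)/g)$ converges in distribution to $(\Ser^s(z),\Ser_0(z))$. It remains to show that $0<\Ser^s(z)<\Ser_0(z)$ almost everywhere. The trivial group contributes $\beta(2z+1)/3$ to $\Ser^s(z)$, and this is positive by (ii).

For the other inequality, use (iii) to choose an odd prime $k\mid z$. Among the $k$ residue classes $p$ modulo $k^2$ with $p\equiv1\pmod k$, just one makes
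\[
n=2z-2+k+2p
\]
divisible by $k^2$. By (iii), any of the other classes contains infinitely many primes $p$ dividing $2z-2+k$. Since $\sum p^{-2}$ converges, for almost every $z$ and each $k$ only finitely many primes $p$ satisfy $p^2\mid n$. So we can choose a prime $p\equiv1\pmod k$ with $p\,\|\,n$ and $k\,\|\,n$.

Mark the non-abelian group $G_1=\Z_p\rtimes\Z_k$ so that $x_1$ has order $k$ and $x_3$ has order $p$. Then $x_2$ has order $k$ and $\alpha(G_1)=2p+k$. The centre is trivial, so $G_1$ is primitive. The element $m=n/(pk)$ is odd and prime to $pk$, so $\Psi(G_1,z)>0$. The image of $x_1$ under any automorphism of $G_1$ acts on $\Z_p$ as $x_1$ does, whereas $x_1^{-1}$ acts differently because $k$ is odd. Hence $G_1$ is not reflexible.
\end{proof}

\begin{coro}
Let $B(g)\to\infty$. For almost all $g$, all but $o(E(g))$ of the exceptional points in $\M_g$ have full automorphism group $G_1\times\Z_m$ with $|G_1|\le B(g)$, and have no symmetry with more than $3B(g)$ ovals.
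\end{coro}

\begin{proof}
Fix $B$. By Lemmas~\ref{L:balanced} and \ref{L:symmetry}, for large $g$ the conclusion fails for at most $Q_B(g)+O_B(g^{1/2})$ points. This number is negligible, and the limiting distribution of $E(g)/g$ has no mass at $0$.
\end{proof}

\end{document}
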